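\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{\underline{Div}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Urq}{\Alb(X,X_{\sing})}
\newcommand{\Chow}{\CH_0(X,X_{\sing})^0}
\newcommand{\PicY}{\Pic^{0,\red}_Y}
\newcommand{\DivYX}{\Div^{0,\red}_{Y/X}}
\newcommand{\Mr}{\mathsf{Mr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
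\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\phe}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dra}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Albanese Variety of a Singular Variety\\ via Abel's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective variety with arbitrary singularities, in any
characteristic. We give a short proof of Russell's theorem that the Albanese
variety of Esnault, Srinivas and Viehweg exists and is dual to a 1-motive of
relative Cartier divisors on a blowing up of $X$. The finiteness statement
behind the theorem is obtained from Abel's theorem for one finite map to
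projective space, combined with Serre's method of maximal morphisms.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a projective variety over an algebraically closed field $k$.
If $X$ is smooth, its Albanese variety is the universal regular quotient of the
group of 0-cycles of degree 0 modulo rational equivalence. Esnault, Srinivas
and Viehweg \cite{ESV} showed that for singular $X$ the Chow group $\Chow$ of
Levine and Weibel \cite{LW} still has a universal regular quotient $\Urq$. It
is a commutative algebraic group, which may have toric and unipotent parts.
Russell described its dual 1-motive by relative Cartier divisors, first in
characteristic 0 \cite{Ru1} and then in general \cite{Ru3}.

This note gives a simpler proof of the main theorem of \cite{Ru3}, including
the existence of $\Urq$ and its descent to a perfect field.

The difficult point is finiteness. In \cite{ESV} it is obtained, following Lang
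\cite{La}, from the Picard groups of general complete intersection curves. This
is delicate, because for a given very ample linear system such a Picard group
need not map onto $\Urq$; see \cite{Ru4}. In \cite{Ru3} one either quotes
\cite{ESV}, or bounds a modulus uniformly along a family of curves and applies
the theory of Albanese varieties with modulus \cite{Ru2}. In positive
characteristic that theory rests on the filtration of Witt vectors from
\cite{KR}. We use neither approach. Our bound comes from Lagrange's
interpolation formula, and we need no Witt vectors, no Picard schemes of
singular curves and no structure theory of formal groups.

\subsection{Leitfaden}

Choose a finite, generically \'etale morphism $\rho:X\to\PP^d$. Let $\phe$ be a
map from $X$ to an algebraic group $G$ that factors through rational
equivalence, and $\omega$ an invariant 1-form on $G$. By differentiating
rational equivalences on the preimages of lines, we show in
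Section~\ref{sec:Abel} that $\Tr_\rho(g\,\phe^*\omega)$ is regular wherever the
function $g$ is. So all the forms $\phe^*\omega$ lie in one finite dimensional
space. In Section~\ref{sec:max} we replace $G$ by an isogenous group for which
$\phe^*$ is injective. This bounds the dimension of the group generated by
$\phe$, and gives:

\begin{theorem}\label{thm:exist}
Let $X$ be a projective variety of dimension $d$ over an algebraically closed
field $k$. Then $\Urq$ exists as an algebraic group. For every finite,
generically \'etale morphism $\rho:X\to\PP^d$,
\[ \dim\Urq\;\le\;\dim_k\Hom\bigl(\rho_*\sO_X,\Omega^1_{\PP^d}\bigr). \]
\end{theorem}

Once the group exists, its dual can be read off from the universal property
(Sections~\ref{sec:div} and~\ref{sec:dual}). The functor $\DivYX$ below is the
``kernel of the push-forward'' of \cite{Ru3}; see Definition~\ref{def:DivYX}.
The result is the main theorem of that paper \cite[Theorems~0.1 and~0.2]{Ru3}.

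\begin{theorem}\label{thm:main}
Let $X$ be a projective variety over an algebraically closed field $k$, and let
$\pi:Y\to X$ be a projective birational morphism such that
\begin{itemize}
\item[\rm(Y1)] every rational map from $X$ to an abelian variety extends to a
morphism on $Y$;
\item[\rm(Y2)] $\PicY$ is an abelian variety.
\end{itemize}
Then $\DivYX$ is a dual-algebraic formal group, and the class map
$\bigl[\DivYX\to\PicY\bigr]$ is the dual 1-motive of $\Urq$.
Every projective resolution of singularities satisfies {\rm(Y1)} and
{\rm(Y2)}. In any characteristic there is an ideal sheaf on $X$ whose blowing
up satisfies them.
\end{theorem}

\begin{theorem}\label{thm:descent}
Let $X$ be a projective variety over a perfect field $k$, and let
$\overline X=X\otimes_k\overline k$. Then
$\Alb(\overline X,\overline X_{\sing})$ descends to an algebraic $k$-group. If
$\overline X$ is irreducible, the Albanese map descends to a rational map from
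$X$ to a torsor under this group. It is universal among rational maps to
$k$-torsors that factor through rational equivalence over $\overline k$.
\end{theorem}

Several ingredients are borrowed. Section~\ref{sec:max} adapts Serre's
expos\'e \cite{S2}, which is the source of maximal morphisms, of the criterion
by bounded dimension and of the use of inseparable isogenies. The trace
computation of Section~\ref{sec:Abel} goes back to Abel; for traces of forms on
singular complex varieties see \cite{Gr,Ba,HP}. In characteristic 0, generalized
Albanese varieties are described by 1-forms in \cite{FW} and \cite{ESV}. The
translation between divisors and rational maps and the use of local symbols in
Section~\ref{sec:div} are Russell's ideas \cite{Ru1,Ru2,Ru3}, and our
construction of $Y$ and the descent also follow \cite{Ru3}. We prove these
steps in the form needed here. Our contribution is the observation that the
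arguments of Abel and Serre together give the required finiteness in every
characteristic, which removes the rest of the machinery.

\section{Prerequisites}

Except in No.~\ref{sec:descent}, the field $k$ is algebraically closed, and
points are closed points. The projective variety $X$ is reduced, possibly
reducible, and of pure dimension $d\ge1$. (Purity is implicit in the definition
of Cartier curves in \cite{Ru3}.) \emph{Algebraic groups} are smooth, connected
and commutative, and are written additively.

Fix a dense open $U\subset X_{\reg}$ and a base point $o_i$ on each component
$U_i$ of $U$. A morphism from $U$ to a group is \emph{pointed} if it sends
every $o_i$ to $0$. When a birational morphism $\pi:Y\to X$ is given, $Y$ is
reduced, $U$ is chosen so that $\pi$ is an isomorphism over it, and we regard
$U$ as an open subset of $Y$.

\subsection{Rational Equivalence}

A \emph{Cartier curve} relative to $X\setminus U$ is a reduced closed subscheme
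$C\subset X$ of pure dimension 1 such that every component meets $U$ and, at
each point of $C\setminus U$, the ideal of $C$ is generated by a regular
sequence. Let $K(C,U)^*$ be the group of invertible rational functions on $C$
that are units at the points of $C\setminus U$. For $f\in K(C,U)^*$ let $\dv f$
be the push-forward of the divisor of $f$ on the normalization $\Ct$. The group
$\Chow$ consists of the 0-cycles on $U$ of degree 0 on each $U_i$, modulo these
divisors.

\begin{definition}
A morphism $\phe:U\to G$ to an algebraic group, extended linearly to cycles,
\emph{factors through rational equivalence} if $\phe(\dv f)=0$ for all Cartier
curves $C$ and all $f\in K(C,U)^*$. Let $\Mr$ be the class of pointed morphisms
with this property. A member $\alb:U\to\Urq$ of $\Mr$ is \emph{universal} if
each $\phe\in\Mr$ equals $h\circ\alb$ for a unique homomorphism $h$.
\end{definition}

Any morphism becomes pointed after a translation on each $U_i$, and this does
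not change its values on the cycles $\dv f$.

\subsection{Local Symbols and Relative Divisors}

Let $\psi:Z\dra G$ be a rational map from a smooth projective curve to an
algebraic group. By the theorem of Rosenlicht and Serre \cite[III, \S1]{S1}
there is a unique family of homomorphisms $(\psi,\cdot)_q$, $q\in Z$, from the
invertible rational functions on $Z$ to $G(k)$, such that
\begin{itemize}
\item[(a)] $(\psi,f)_q=v_q(f)\,\psi(q)$ if $\psi$ is defined at $q$;
\item[(b)] for some $n\ge1$ depending on $\psi$, we have $(\psi,f)_q=0$
whenever $v_q(f-1)\ge n$;
\item[(c)] $\sum_q(\psi,f)_q=0$.
\end{itemize}
By uniqueness, these \emph{local symbols} are additive in $\psi$ and commute
with homomorphisms of groups. By (b) they extend to $\widehat\sO_{Z,q}^*$.

For a finite $k$-algebra $R$, let $\LL_R$ be the affine algebraic group of
units of $R$. Put
\[ \Div_Y(R)=\Gamma\bigl(Y,(\sK_Y\otimes R)^*/(\sO_Y\otimes R)^*\bigr). \]
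The local equations of a divisor $D\in\Div_Y(R)$ are rational maps
$\delta:Y\dra\LL_R$, and $\Supp D$ is the closed set where they are not
defined.

Let $C$ be a Cartier curve. The map $\Ct\to X$ lifts to $Y$. Suppose that no
component of $\Ct$ maps into $\Supp D$. For $x\in C$ and
$g\in\widehat\sO_{C,x}^*$ put
\[ \langle D,g\rangle_{C,x}=\sum_{q\in\Ct,\ q\mapsto x}(\delta_q,g)_q
   \;\in\;\LL_R(k), \]
where $\delta_q$ is the pull-back of a local equation of $D$ at the image of
$q$. By (a), the choice of local equations does not matter.

\begin{definition}[{\cite[Section~2]{Ru3}}]\label{def:DivYX}
A divisor $D$ belongs to $\Div_{Y/X}(R)$ if, for every Cartier curve $C$
relative to $X\setminus U$, no component of $\Ct$ maps into $\Supp D$ and
$\langle D,\cdot\rangle_{C,x}=0$ for all $x\in C$. The subgroup $\DivYX(R)$
consists of those $D$ whose class lies in $\PicY(R)$. Here $\PicY$ is the
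reduced identity component of the Picard scheme.
\end{definition}

In \cite{Ru3} the family $(\langle D,\cdot\rangle_{C,x})_x$ is called the
push-forward to $C$ of the formal divisor of $D\cdot\Ct$, and its members are
regarded as homomorphisms of group functors. Since $\widehat\sO_{C,x}^*$ is a
projective limit of smooth groups, their vanishing can be tested on $k$-points,
as we do.

\subsection{The Dual of an Algebraic Group}\label{sec:1mot}

By Chevalley's theorem an algebraic group is an extension $0\to L\to G\to A\to0$
of an abelian variety by an affine algebraic group. Such an extension is a
Zariski locally trivial $L$-torsor over $A$. The Cartier dual of $L$ is the
formal group $L^\vee(R)=\Hom(L,\LL_R)$, and Cartier duals of affine algebraic
groups are called \emph{dual-algebraic}.

An $\LL_R$-torsor on a variety $V$ is the same thing as a line bundle on
$V\otimes R$. The Barsotti--Weil formula says that passing to the underlying
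torsor is an isomorphism
\begin{equation}\label{eq:BW}
 \Ext(A,\LL_R)\xrightarrow{\ \sim\ }A^\vee(R),
\end{equation}
see \cite[VII, \S3]{S1} and \cite[III.18]{O}. The \emph{dual 1-motive} of $G$
is the complex $[L^\vee\to A^\vee]$ that sends $\lambda$ to the push-out
$\lambda_*G$ \cite[Section~1]{Ru2}.

\section{Traces under a Finite Projection}\label{sec:Abel}

Let $\Gamma\to T$ be a finite \'etale morphism of smooth varieties. Summation
over the fibres turns a morphism $\gamma:\Gamma\to G$ into a morphism
$\Tr\gamma:T\to G$, and a 1-form $\eta$ on $\Gamma$ into a 1-form $\Tr\eta$ on
$T$. These traces commute with base change, and
$(\Tr\gamma)^*\omega=\Tr(\gamma^*\omega)$ for every invariant 1-form $\omega$
on $G$. All this is clear on an \'etale cover of $T$ that splits $\Gamma$.

\begin{lemma}\label{lem:proj}
For $x\in X_{\reg}$ there is a finite morphism $\rho:X\to\PP^d$ whose fibre
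through $x$ lies in $U\cup\{x\}$ and which is \'etale along this fibre. In
particular $\rho$ is generically \'etale.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space. The quadrics through $x$ define an immersion
of $X\setminus\{x\}$. By Bertini's theorem, $d$ general ones $s_1,\dots,s_d$
cut $X\setminus\{x\}$ in a finite reduced subscheme of $U$, and they are also
transversal on $X$ at $x$. Take a quadric $s_0$ that misses their common zeros
on $X$, and put $\rho=(s_0:\dots:s_d)$. It is finite because $\rho^*\sO(1)$ is
ample, and it is \'etale over a neighbourhood of $\rho(x)$.
\end{proof}

Let $\rho:X\to\PP^d$ be any finite, generically \'etale morphism. Let
$W\subset\PP^d$ be the dense open set over which $\rho$ is \'etale with fibres
in $U$. The sheaf $\rho_*\sO_X$ is torsion free, so $\rho$ is flat outside the
preimage of a closed set $B\subset\PP^d\setminus W$ of codimension $\ge2$. Call
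a line \emph{admissible} if it meets $W$ and misses $B$. The general line
through any point outside $B$ is admissible.

For an admissible line $\ell$, the scheme $C=\rho^{-1}(\ell)$ is finite, flat
and generically \'etale over $\ell$. Hence it is reduced and all its components
meet $U$. By flatness the equations of $\ell$ pull back to a regular sequence.
So \emph{$C$ is a Cartier curve}.

\begin{lemma}\label{lem:extend}
A morphism $\phe:U\to G$ that factors through rational equivalence extends to
$X_{\reg}$.
\end{lemma}

\begin{proof}
Let $x\in X_{\reg}$ and take $\rho$ from Lemma~\ref{lem:proj}. Fix $a\in W$.
For general $b\in W$ the line through $a$ and $b$ is admissible, so the fibres
over $a$ and $b$ are rationally equivalent. Thus $\Tr\phe:W\to G$ is a constant
$c$. On a small \'etale neighbourhood $T$ of $\rho(x)$, the map $\rho$ splits
into sections $y_1,\dots,y_n:T\to X$, where $y_1$ passes through $x$ and the
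others map into $U$. The rational map
\[ \phe\circ y_1=c-\sum_{j>1}\phe\circ y_j \]
is then a morphism. Since $y_1$ is \'etale and domains of definition commute
with flat pull-back \cite[\S2.5]{BLR}, $\phe$ is defined at $x$.
\end{proof}

\begin{remark}
The Chow group does not depend on $U$ \cite[Corollary~1.4]{ESV}. The proof
above shows that the extension of $\phe$ induces the same homomorphism on it,
so $\Urq$ does not depend on $U$ either. We do not use this, as our arguments
apply to each choice of $U$.
\end{remark}

\begin{proposition}\label{prop:Abel}
Let $\phe:U\to G$ factor through rational equivalence, let $\omega$ be an
invariant 1-form on $G$, and put $\eta=\phe^*\omega$. Then the map
$g\mapsto\Tr(g\eta)$, defined over $W$, extends to a homomorphism
$\rho_*\sO_X\to\Omega^1_{\PP^d}$. It is zero only if $\eta=0$.
\end{proposition}

\begin{proof}
The last assertion holds because $\rho$ is \'etale over $W$. For the first,
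choose $m\ge1$ such that $(\rho_*\sO_X)(m)$ is generated by global sections,
and let $g$ be such a section. It suffices to show that the rational section
$\theta=\Tr(g\eta)$ of $\Omega^1_{\PP^d}(m)$ is regular.

We first restrict $\theta$ to an admissible line $\ell$. Choose an affine
coordinate $t$ on $\ell$, trivialize $\sO(m)$ on the affine part accordingly,
and write $\theta|_\ell=w(t)\,dt$. Take distinct points $a_1,\dots,a_m$ of the
affine part that lie in $W$, and view $P=\prod_j(t-a_j)$ as a section of
$\sO_\ell(m)$. Its zeros on $C=\rho^{-1}(\ell)$ are simple and lie in $U$.
Hence, for a small neighbourhood $T$ of $\eps=0$ in the affine line,
\[ \Gamma=\{P+\eps g=0\}\subset C\times T \]
is finite \'etale over $T$ and contained in $U\times T$. For $\eps\in T$ the
function $(P+\eps g)/P$ belongs to $K(C,U)^*$ and has divisor
$\Gamma_\eps-\Gamma_0$. So the trace of $\Gamma\to U\to G$ is constant on $T$,
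and therefore the trace of the pull-back of $\eta$ to $\Gamma$ is zero. At a
point $(y,0)\in\Gamma$ with $\rho(y)=a_j$ we have
$P'(a_j)\,dt+g(y)\,d\eps=0$. Evaluating the trace at $\eps=0$ thus gives
\[ \sum_{j=1}^m\frac{w(a_j)}{P'(a_j)}=0 . \]
By Lagrange's formula, this sum is the coefficient of $t^{m-1}$ in the
polynomial of degree $<m$ that interpolates $w$ at $a_1,\dots,a_m$. That
polynomial therefore has degree $<m-1$, so it is determined by the values of
$w$ at $a_1,\dots,a_{m-1}$. Letting $a_m$ vary, we find that $w$ is a
polynomial. As the point $t=\infty$ was arbitrary, $\theta|_\ell$ is regular.

Now suppose that $\theta$ has a pole along a prime divisor of $\PP^d$. Near a
general point $a\notin B$ of this divisor, $\theta=z^{-n}\theta_0$ with
$n\ge1$, $z(a)=0$, and $\theta_0$ regular and nonzero at $a$. A general line
$\ell$ through $a$ is admissible, and $\theta_0(a)$ does not annihilate its
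direction. Then $\theta|_\ell$ has a pole at $a$, a contradiction.
\end{proof}

\section{Maximal Morphisms}\label{sec:max}

Let $\phe:U\to G$ belong to $\Mr$. For a product
$V=U_{i_1}\times\dots\times U_{i_n}$ consider the sum map
\[ \sigma:V\to G,\qquad (y_1,\dots,y_n)\mapsto\phe(y_1)+\dots+\phe(y_n). \]
The closures of the sets $\sigma(V)$ are irreducible, contain $0$, and increase
when factors are added. One of largest dimension, say $M$, therefore contains
all the others, and $M+M\subset M$. By dimension $y+M=M$ for all $y\in M$, so
$M$ is an algebraic subgroup, the subgroup \emph{generated} by $\phe$. We call
$\phe$ \emph{generating} if $M=G$. In any case $\phe:U\to M$ is a generating
member of $\Mr$.

Let $\phe:U\to G$ and $\phe':U\to G'$ be generating members of $\Mr$. We say
that $\phe'$ \emph{lies over} $\phe$ if $\phe=h\circ\phe'$ for a homomorphism
$h$, which is then unique and surjective. We call $\phe$ \emph{maximal} if
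every such $h$ with $\dim G'=\dim G$ is an isomorphism.

\begin{lemma}\label{lem:maxexists}
Over each generating $\phe:U\to G$ in $\Mr$ lies a maximal $\phe':U\to G'$ with
$\dim G'=\dim G$.
\end{lemma}

\begin{proof}
Choose $V$ such that $\sigma$ is dominant. If $\phe'$ lies over $\phe$ by an
isogeny $h$, then the sum map $V\to G'$ is dominant too, so
$k(G)\subset k(G')\subset k(V)$. The algebraic closure of $k(G)$ in the
finitely generated field $k(V)$ is finite over $k(G)$. Hence $\deg h$ is
bounded, and we take $\phe'$ for which it is largest.
\end{proof}

\begin{lemma}\label{lem:inj}
If $\phe:U\to G$ is maximal, then $\phe^*$ is injective on invariant 1-forms.
\end{lemma}

\begin{proof}
Identify all tangent spaces of $G$ with $\fg=\Lie G$, and let $\fh\subset\fg$
be the sum of the images of the maps $d\phe_y$, $y\in U$. We must show that
$\fh=\fg$. The image of $d\sigma$ at $(y_1,\dots,y_n)$ is the sum of the images
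of the $d\phe_{y_j}$. So we can choose $V$ such that $\sigma$ is dominant and
$d\sigma$ has image $\fh$ at one point, hence generically. Then an invariant
vector field $\xi\in\fg$, viewed as a derivation of $k(G)$, extends to a
derivation of $k(V)$ if and only if $\xi\in\fh$. In characteristic 0 every
derivation extends, and we are done.

Let the characteristic be $p>0$. If $\tilde\xi$ extends $\xi$, then
$\tilde\xi^p$ extends $\xi^p$. Thus $\fh$ is a restricted subalgebra of the
abelian Lie algebra $\fg$. It is therefore the Lie algebra of a subgroup scheme
$H$, of order $p^{\dim\fh}$, of the kernel of the relative Frobenius $F_G$
\cite[II, \S7]{DG}. Factor $F_G$ as
\[ G\xrightarrow{\ v\ }G/H\xrightarrow{\ u\ }G^{(p)} . \]
The differential of $v\circ\phe$ is zero. Functions with zero differential on
the smooth variety $U$ are $p$-th powers, so $v\circ\phe=\psi\circ F_U$ for a
morphism $\psi:U^{(p)}\to G/H$. From
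$u\circ\psi\circ F_U=F_G\circ\phe=\phe^{(p)}\circ F_U$ we get
$u\circ\psi=\phe^{(p)}$.

Since $k$ is perfect, we can undo the Frobenius twist. This gives
$\phe=h\circ\phe'$ with a purely inseparable isogeny $h:G'\to G$ of degree
$p^{\dim\fg-\dim\fh}$. As $h$ is bijective on points, $\phe'$ is pointed,
generates $G'$ and factors through rational equivalence. By maximality
$\deg h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
A morphism $\rho$ exists by Lemma~\ref{lem:proj}. By
Proposition~\ref{prop:Abel} and Lemma~\ref{lem:inj},
\[ \dim G\le\dim_k\Hom\bigl(\rho_*\sO_X,\Omega^1_{\PP^d}\bigr)<\infty \]
for every maximal $U\to G$. By Lemma~\ref{lem:maxexists} the same holds for
every generating member of $\Mr$, and the largest dimension is attained by a
maximal one, say $\alb:U\to G_0$.

Given $\phe:U\to G$ in $\Mr$, let $G'\subset G_0\times G$ be the subgroup
generated by $(\alb,\phe)$. The projection $G'\to G_0$ is surjective and
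$\dim G'\le\dim G_0$, so it is an isomorphism by maximality. Thus $G'$ is the
graph of a homomorphism $h$ with $\phe=h\circ\alb$. It is unique because $\alb$
is generating.
\end{proof}

\section{Divisors and Rational Maps}\label{sec:div}

From now on $G=\Urq$, with Chevalley decomposition $0\to L\to G\to A\to0$, and
$\alpha:U\to A$ is induced by $\alb$.

A rational map from $X$ to an abelian variety $A'$ is defined on $X_{\reg}$, by
Weil's extension theorem \cite[\S4.4]{BLR}. Its pull-back to any $\Ct$ is
defined everywhere, so by (a) and (c) it factors through rational equivalence.
Every homomorphism $G\to A'$ kills $L$. Hence \emph{$\alpha$ is universal among
pointed rational maps from $X$ to abelian varieties}.

In the rest of this section $\pi:Y\to X$ satisfies (Y1) and (Y2). In
particular $\alpha$ extends to $Y$. Applying (Y1) to locally constant maps on
$U$ shows that the irreducible components of $Y$ are disjoint.

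\begin{lemma}\label{lem:Pic}
The homomorphism $\alpha^*:A^\vee\to\PicY$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $A'$ be an abelian variety. Pointed morphisms $\beta:Y\to A'$ correspond to
line bundles on $Y\times A'^\vee$ that are trivial on $Y\times\{0\}$ and on
each $\{o_i\}\times A'^\vee$. These correspond in turn to homomorphisms
$A'^\vee\to\PicY$, and the one attached to $\beta$ is $\beta^*$. By (Y1) and
the universality of $\alpha$, the morphisms $\beta$ also correspond to
homomorphisms $A\to A'$. So $\alpha^*$ induces a bijection
$\Hom(A'^\vee,A^\vee)\to\Hom(A'^\vee,\PicY)$ for all $A'$. By (Y2) and Yoneda's
lemma it is an isomorphism.
\end{proof}

Fix a finite $k$-algebra $R$. A \emph{lifting} is a pair $(E,\psi)$, where $E$
is an extension of $A$ by $\LL_R$ and $\psi:Y\dra E$ is a rational map that
lifts $\alpha$. Two liftings are \emph{equivalent} if they differ by an
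isomorphism of extensions and by a locally constant map $Y\to\LL_R$. Locally on
$Y$ we can write
\begin{equation}\label{eq:local}
 \psi=e+\delta ,
\end{equation}
where $e$ is a morphism to $E$ that lifts $\alpha$ and $\delta$ is a rational
map to $\LL_R$. The maps $\delta$ are the local equations of a divisor
$D(E,\psi)\in\Div_Y(R)$ of class $\alpha^*[E]$. Its support is the set where
$\psi$ is not defined.

\begin{lemma}\label{lem:dict}
The map $(E,\psi)\mapsto D(E,\psi)$ is a bijection from equivalence classes of
liftings to divisors with class in $\PicY(R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:BW} and Lemma~\ref{lem:Pic}, each class in $\PicY(R)$ is
$\alpha^*[E]$ for a unique $[E]\in\Ext(A,\LL_R)$. The divisors in this class
are the rational sections of the torsor $\alpha^*E$ modulo morphisms
$Y\to\LL_R$. These morphisms are locally constant because $Y$ is projective and
reduced.
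\end{proof}

\begin{lemma}\label{lem:recip}
Let $D=D(E,\psi)$, let $U'\subset U\setminus\Supp D$ be dense and open, and let
$C$ be a Cartier curve relative to $X\setminus U'$. Then $\psi(\dv f)=0$ for
all $f\in K(C,U')^*$ if and only if $\langle D,\cdot\rangle_{C,x}=0$ for all
$x\in C$.
\end{lemma}

\begin{proof}
By (a), the morphism $e$ in \eqref{eq:local} has trivial symbol on units. Hence
$\langle D,g\rangle_{C,x}=\sum_{q\mapsto x}(\psi,g)_q$. For $x\in U'$ this is
zero by (a). For $f\in K(C,U')^*$, properties (a) and (c) give
\[ \psi(\dv f)=-\sum_{x\in C\setminus U'}\langle D,f\rangle_{C,x}, \]
which proves one implication. By (b), there is an $n$ such that
$\langle D,g\rangle_{C,x}$ depends only on $g$ modulo $\mathfrak m_x^n$. Given
$x\in C\setminus U'$ and a unit $g$ at $x$, the Chinese remainder theorem
provides $f\in K(C,U')^*$ that is congruent to $g$ at $x$ and to $1$ at the
other points of the finite set $C\setminus U'$, to order $n$. Then
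$\langle D,g\rangle_{C,x}=-\psi(\dv f)$, which proves the converse.
\end{proof}

\begin{proposition}\label{prop:equiv}
The divisor $D=D(E,\psi)$ lies in $\Div_{Y/X}(R)$ if and only if $\psi$ is
defined on $U$ and factors through rational equivalence.
\end{proposition}

\begin{proof}
If $\psi$ is defined on $U$, then $\Supp D$ misses $U$, and the assertion is
Lemma~\ref{lem:recip} with $U'=U$. It remains to show that $\psi$ is defined on
$U$ when $D\in\Div_{Y/X}(R)$. Put $U'=U\setminus\Supp D$. A Cartier curve
relative to $X\setminus U'$ is also one relative to $X\setminus U$. So by
Lemma~\ref{lem:recip}, $\psi|_{U'}$ factors through rational equivalence
relative to $U'$. Now apply Lemma~\ref{lem:extend} with $U'$ in place of $U$.
\end{proof}

\section{The Universal Regular Quotient and its Dual}\label{sec:dual}

\subsection{Computation of the Dual}

\begin{proof}[Proof of the duality in Theorem~\ref{thm:main}]
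For $\lambda\in L^\vee(R)=\Hom(L,\LL_R)$ let $h_\lambda:G\to\lambda_*G$ be the
push-out map, and put
\[ \tau(\lambda)=D(\lambda_*G,\;h_\lambda\circ\alb). \]
By Proposition~\ref{prop:equiv} this divisor lies in $\DivYX(R)$, and its class
is $\alpha^*[\lambda_*G]$. Locally on $Y$ write $\alb=e+l$, where $e$ is a
morphism to $G$ that lifts $\alpha$ and $l$ is a rational map to $L$. Then
$\lambda\circ l$ is a local equation of $\tau(\lambda)$. So $\tau$ is additive
and natural in $R$.

Conversely, let $D\in\DivYX(R)$. By Lemma~\ref{lem:dict} and
Proposition~\ref{prop:equiv} we have $D=D(E,\psi)$, where $\psi$ is defined on
$U$ and factors through rational equivalence. Since $\psi(o_i)\in\LL_R(k)$, we
may take $\psi$ pointed, and this determines $(E,\psi)$ up to isomorphism. By
the universal property, $\psi=h\circ\alb$ for a unique homomorphism $h:G\to E$.
It commutes with the projections to $A$, because $\alb$ is generating. So $h$
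restricts to a homomorphism $\lambda:L\to\LL_R$ and identifies $E$ with
$\lambda_*G$. Thus $D=\tau(\lambda)$, and $\lambda$ is unique because $h$ is.

Hence $\tau:L^\vee\to\DivYX$ is an isomorphism of group functors, and $\DivYX$
is a dual-algebraic formal group. By Lemma~\ref{lem:Pic}, the pair
$(\tau,\alpha^*)$ is an isomorphism
\[ \bigl[L^\vee\to A^\vee\bigr]\xrightarrow{\ \sim\ }
   \bigl[\DivYX\to\PicY\bigr]. \qedhere \]
\end{proof}

\subsection{Choice of the Modification}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For a normal projective variety $Y$ the scheme $\Pic^0_Y$ is projective
\cite[Theorem~5.4]{K}, so (Y2) holds. A resolution of singularities also
satisfies (Y1), by Weil's extension theorem.

In general let $Y$ be the normalization of the closure in $X\times A$ of the
graph of $\alpha$. Then $\pi:Y\to X$ is projective and birational, and (Y2)
holds. The components of $Y$ are disjoint and $\alpha$ extends to $Y$, so (Y1)
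follows from the universality of $\alpha$. Finally, embed $Y$ in some $\PP^N$.
Write $\pi^{-1}:X\dra\PP^N$ by forms of equal degree that do not all vanish on
any component of $X$. The blowing up of the ideal generated by these forms is
the closure of the graph of $\pi^{-1}$, which is $Y$.
\end{proof}

\subsection{Perfect Base Fields}\label{sec:descent}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Take $U=\overline X_{\reg}$ and $G=\Alb(\overline X,\overline X_{\sing})$. The
open subscheme $\Delta=\bigsqcup_iU_i\times U_i$ of $U\times U$ is defined over
$k$. Consider the morphism
\[ \alb^{(0)}:\Delta\to G,\qquad(x,y)\mapsto\alb(y)-\alb(x). \]
The pair $(G,\alb^{(0)})$ does not depend on the base points, and the universal
property determines it up to a unique isomorphism. The Galois group of
$\overline k/k$ preserves rational equivalence, so each conjugate of this pair
is uniquely isomorphic to it. By uniqueness these isomorphisms satisfy the
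cocycle condition, and they are the canonical ones on the Galois group of any
finite extension over which the pair is defined. As $G$ is quasi-projective,
the pair descends to $k$ \cite[V, \S4]{S1}.

If $\overline X$ is irreducible, then $\alb:U\to G$ is universal among
morphisms to torsors that factor through rational equivalence. So it is unique
up to a unique isomorphism of torsors, and it descends by the same argument.
For a map to a torsor defined over $k$, the homomorphisms of groups and of
torsors given by the universal property are unique. They are therefore Galois
invariant, and so defined over $k$.
\end{proof}

\section*{Glossary}

\begin{tabular}{lll}
$\Mr$ & pointed maps factoring through rational equivalence & 1.1\\
$\LL_R$ & unit group of the finite $k$-algebra $R$ & 1.2\\
$\langle D,\cdot\rangle_{C,x}$ & sum of the local symbols of $D$ over $x\in C$ & 1.2\\
$\DivYX$ & kernel of the push-forward, with class in $\PicY$ & 1.2\\
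$W$, $B$ & good open set and non-flat locus of $\rho$ in $\PP^d$ & 2\\
$D(E,\psi)$ & divisor of a lifting of $\alpha$ & 4
\end{tabular}

\end{document}
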